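# A short proof that covering translations move every end reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Myers proved that a non-trivial covering translation of a Whitehead manifold cannot preserve the isotopy class of an end reduction. We give a short proof of his main theorem, under weaker hypotheses. The proof does not use Wright's Orbit Lemma, the Edwards–Wall characterization of $\mathbb R^3$, the contractibility of end reductions, or any theorem of Brin and Thickstun. These are replaced by the construction of one closed surface whose homology class would have to be both zero and non-zero.

## 1. Introduction

### Definitions

A *Whitehead manifold* is an irreducible, contractible, open 3-manifold $W$ that is not homeomorphic to $\mathbb R^3$. As usual, submanifolds are tame. A loop *contracts* in a set if it is null-homotopic there.

A subset $X\subset W$ can be *isotoped into* $V$ if there is a continuous family of embeddings $h_t\colon X\to W$, $0\le t\le 1$, with $h_0$ the inclusion and $h_1(X)\subset V$. The isotopy need not be ambient.

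A compact connected 3-manifold $J\subset W$ is *regular* if $W-J$ is irreducible and has no component with compact closure. An *end reduction of $W$ at $J$* is a connected open set $V\supset J$ satisfying four conditions ([BT]; see [M02, §2]). We need only one of them, that $V$ is *end irreducible rel $J$ in $W$*:

> **(E)** For every compact $K\subset V$ there is a compact $L$, with $J\cup K\subset L\subset V$, such that every loop in $V-L$ which contracts in $W-J$ also contracts in $V-K$.

In [M02] this is stated for compact connected 3-manifolds $K$ with $J\subset K\subset V$. That is equivalent, because every compact subset of the connected open set $V$ lies in such a manifold. The three conditions we do not use are that $V-J$ is irreducible, that $W-V$ has no component with compact closure, and a weak engulfing property.

### Previous results

The main theorem of [M02] is the following.

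**Theorem (Myers [M02, Theorem 4.1]).** *Let a Whitehead manifold $W$ cover a 3-manifold, let $J$ be regular in $W$, and let $V$ be an end reduction of $W$ at $J$. If $g$ is a covering translation such that $g(J)$ and $g^{-1}(J)$ can each be isotoped into $V$, then $g$ is the identity.*

It extends work of Myers on genus one Whitehead manifolds [M88], of Wright on the case $V=W$ [Wr], and of Tinsley–Wright [TW] and Myers [M99] on sets $V$ bounded by proper planes.

Myers's proof shows that if $g\neq1$ then $V$ is homeomorphic to $\mathbb R^3$. It has five ingredients.

1. A version of Wright's Ratchet Lemma [M02, Theorem 3.1].
2. Wright's Orbit Lemma [Wr, Lemma 4.1], which homotopes all distant loops off the orbit of a compact set. A shorter proof in dimension 3 is given in [M99], using a theorem of B. Freedman and M. Freedman on exhaustions by handlebodies.
3. The Brin–Thickstun theory: the explicit construction of end reductions, their uniqueness, and their exhaustions with incompressible boundaries.
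4. The theorem that $V$ is itself a Whitehead manifold [M02, Lemma 2.6]. This is proved by following the handles in the construction of $V$ and applying the sphere theorem.
5. The Edwards–Wall characterization of $\mathbb R^3$ [Ed, Wa].

I know of no other proof. The later paper [M04] simplifies the examples of [M02] but quotes the result on covering translations. Geoghegan and Guilbault [GG] give a new proof of Wright's theorem, which corresponds to the case $V=W$. Geoghegan, Guilbault and Mihalik [GGM] generalize Wright's work to "coaxial" homeomorphisms. Their hypothesis concerns every compact subset of $W$, whereas the hypothesis here concerns the single set $J$.

### What is new

We prove the following statement, which contains Myers's theorem.

**Theorem A.** *Let $W$ be a contractible open 3-manifold which covers a 3-manifold. Let $J\subset W$ be a non-empty compact 3-manifold with $W-J$ irreducible, and let $V\supset J$ be an open set satisfying* (E). *If $g$ is a covering translation such that $g(J)$ can be isotoped into $V$, then $g$ is the identity.*

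Nothing is assumed about $g^{-1}(J)$, and $V$ need not be an end reduction. This extra generality is a by-product. The main contribution is the proof, which **eliminates ingredients 2–5**.

Here is the idea. The backward translates of a suitable compact set form a tube running from $J$ to infinity. By the ratchet argument, loops outside the tube contract in $W-J$. We make no attempt to push other loops out of the tube. Instead we cut the tube far from $J$. Loops near the cut also contract in $W-J$, because the cut lies in a distant translate of a fixed compact set. So $J$ is enclosed by a surface made of two pieces, each $\pi_1$-trivial in $W-J$. Such a surface is null-homologous in $W-J$, which is impossible.

The ratchet argument (Lemma 1 and Step 1 below) is due to Wright, Tinsley–Wright and Myers. We prove in full the half of it that we need. Lemma 2 is an elementary case of a classical principle from Lusternik–Schnirelmann theory (compare [Fo, EG]). The new step is to cut the tube and apply Lemma 2 to the resulting surface.

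### Standard facts

Besides general position and basic algebraic topology, we use three standard facts. Myers's proof uses all three as well.

**(F1)** If a contractible manifold $W$ covers a manifold, then the group of covering translations is torsion-free [Ha, Proposition 2.45] and acts properly discontinuously. Hence if $g\ne1$ and $X,X'\subset W$ are compact, then $g^i(X)\cap X'=\emptyset$ for all but finitely many integers $i$.

**(F2)** *Sphere theorem* [He, Theorem 4.3]. Every component of an orientable irreducible 3-manifold has $\pi_2=0$.

**(F3)** *Isotopy extension* [EK]. Given an isotopy in $W$ of a neighbourhood of a compact set $X$, starting at the inclusion, its restriction to $X$ extends to a compactly supported ambient isotopy of $W$.

Fact (F3) is only a convenience, and the remark in §3 shows how to avoid it.

## 2. Proof of Theorem A

Fix a PL structure and an orientation on $W$.

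**Lemma 1.** *Under the hypotheses of Theorem A, there is a compact set $R\supset J$ such that every loop in $W-R$ which contracts in $W-J$ also contracts in $W-g(J)$.*

*Proof.* Push $g(J)$ into its own interior along a bicollar of its boundary, and then follow the given isotopy using (F3). This gives a homeomorphism $\varphi$ of $W$, equal to the identity outside a compact set $T$, with
$$K:=\varphi(g(J))\subset V.$$
Take $L$ as in (E), and a compact PL 3-manifold $N\subset V$ with $L\subset\operatorname{int}N$. Put $R=N\cup T\cup g(J)$.

Let $f\colon D^2\to W-J$ be a map whose boundary loop $\gamma$ lies in $W-R$. After a small homotopy, $f$ is transverse to $\partial N$. The outermost circles of $f^{-1}(\partial N)$ bound disjoint discs in $D^2$. The complement of these discs is connected and contains $\partial D^2$, so it is mapped into $W-N\subset W-K$.

Each outermost circle is mapped to a loop in $\partial N\subset V-L$ which contracts in $W-J$. By (E), we can redefine $f$ on these discs so that $f(D^2)$ misses $K$. Then $\varphi^{-1}\circ f$ misses $g(J)$. Its boundary loop is still $\gamma$, because $\gamma$ misses $T$. ∎

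**Lemma 2.** *Let $U$ be a manifold all of whose components have $\pi_2=0$. Let $S\subset U$ be a closed oriented surface which is the union of two compact subsurfaces $S'$ and $S''$ meeting exactly in their common boundary. If every loop in $S'$ and every loop in $S''$ contracts in $U$, then $[S]=0$ in $H_2(U)$.*

The surfaces are allowed to be disconnected or empty.

*Proof.* Choose a singular disc in $U$ bounded by each circle of $S'\cap S''$. Cap off both $S'$ and $S''$ with these discs, to obtain two maps of closed oriented surfaces into $U$. Each disc is used twice, with opposite orientations, so the two homology classes add up to $[S]$.

Any loop in a capped surface can be homotoped off the caps, so both maps are trivial on fundamental groups. Thus each component of each capped surface lifts to the universal cover $\widetilde U$ of a component of $U$. By the Hurewicz theorem, $H_2(\widetilde U)\cong\pi_2(\widetilde U)=0$. So both classes vanish. ∎

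**Proof of Theorem A.** Suppose $g\neq 1$, and take $R$ from Lemma 1. For any $X\subset W$ write $X_i=g^{-i}(X)$.

*Step 1. Every loop $\gamma$ which misses $\bigcup_{i\ge0}R_i$ contracts in $W-J$.*

The loop bounds a singular disc in $W$. By (F1), this disc misses $J_m$ for some $m\ge0$.

Suppose $\gamma$ contracts in $W-J_i$, where $i\geq1$. Then $g^i\circ\gamma$ lies in $W-R$ and contracts in $W-J$. By Lemma 1 it contracts in $W-g(J)$, so $\gamma$ contracts in $W-J_{i-1}$. Descending from $i=m$, we reach $J_0=J$.

*Step 2. Cutting the tube.*

By (F1), choose $k\ge1$ such that $R\cap R_i=\emptyset$ for all $i>k$. Let $B$ be a compact neighbourhood of $R_1\cup\dots\cup R_k$. Since $W$ is contractible, $B$ contracts to a point within some compact set $C\supset B$. By (F1) again, choose $n\ge0$ such that $C_n\cap J=\emptyset$. Then
$$\text{every loop in } B_n \text{ contracts in } W-J. \tag{1}$$

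Write $\bigcup_{i\ge 0}R_i=P\cup Z\cup Q$, where
$$P=\bigcup_{0\le i\le n}R_i,\qquad Z=\bigcup_{n<i\le n+k}R_i,\qquad Q=\bigcup_{i>n+k}R_i .$$
The set $P$ is compact and contains $J$, and $Z$ is a compact subset of $\operatorname{int}B_n$. The set $Q$ is closed, since the family $\{R_i\}$ is locally finite by (F1). By the choice of $k$, we have $P\cap Q=\emptyset$.

Choose a compact PL 3-manifold $Y\subset W-Q$ with $P\subset\operatorname{int}Y$, and let $S=\partial Y$. This closed oriented surface misses $P\cup Q$. In particular, $S\subset W-J$.

*Step 3. The class of $S$ in $H_2(W-J)$ is both zero and non-zero.*

Let $S'\subset S\cap B_n$ be a compact subsurface which is a neighbourhood of $S\cap Z$ in $S$. Let $S''$ be the closure of $S-S'$. Loops in $S'$ contract in $W-J$ by (1). The surface $S''$ misses $P\cup Z\cup Q$, so loops in $S''$ contract in $W-J$ by Step 1. Since $W-J$ is orientable and irreducible, (F2) and Lemma 2 give
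$$[S]=0\in H_2(W-J).$$

On the other hand, pick $x\in J\subset \operatorname{int}Y$. Since $W$ is contractible, the boundary map
$$\mathbb Z\cong H_3(W,W-\{x\})\longrightarrow H_2(W-\{x\})$$
is an isomorphism. It sends the generator $[Y]$ to $[S]$. So $[S]$ is non-zero in $H_2(W-\{x\})$, and therefore in $H_2(W-J)$. This contradiction proves the theorem. ∎

## 3. Consequences and a remark

The applications in [M02] use the main theorem through two consequences, Corollary 4.2 and Theorem 17.1 of that paper. We derive both. We do not revisit the construction of the examples to which they are applied.

The second consequence concerns Myers's simplicial complex $\mathcal S(W)$. Only two features of its definition matter here. Its vertices are certain isotopy classes of end reductions, namely the minimal $\mathbb R^2$-irreducible ones. It is defined in purely topological terms, so homeomorphisms of $W$ act on it simplicially.

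**Corollary B.** *Let a Whitehead manifold $W$ cover a 3-manifold, with group of covering translations $G$.*

1. *If $g\in G$ is non-trivial and $V$ is an end reduction of $W$, then $g(V)$ cannot be isotoped into $V$. In particular, $G$ acts freely on the isotopy classes of end reductions and on their ambient isotopy classes.*
2. *No non-trivial element of $G$ fixes a point of $\mathcal S(W)$. Hence, when $\mathcal S(W)$ is non-empty (as* [M02] *tacitly assumes), $G$ is isomorphic to a torsion-free, fixed point free group of simplicial automorphisms of $\mathcal S(W)$.*

*Proof.* (1) Let $V$ be an end reduction at $J$. An isotopy of $g(V)$ into $V$ restricts to an isotopy of $g(J)$ into $V$, so Theorem A applies.

(2) If $g$ fixes a point, it permutes the finitely many vertices of the smallest simplex containing that point. So $g^m$ fixes a vertex for some $m\geq1$. By (1), $g^m=1$. Since $G$ is torsion-free, $g=1$. ∎

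Taking $V=W$ in Theorem A also recovers Wright's theorem that an eventually end irreducible Whitehead manifold does not non-trivially cover any 3-manifold.

**Remark (avoiding isotopy extension).** Let $h_t$ be the given isotopy of $X=g(J)$. In Lemma 1 we may instead take $K=h_1(X)$ and $T=\bigcup_t h_t(X)$. The use of $\varphi$ is then replaced by the following claim.

*A loop $\gamma$ in $W-T$ which contracts in $W-h_1(X)$ also contracts in $W-X$.*

To prove it, fix a collar $\partial X\times[0,3)$ of $\partial X=\partial X\times\{0\}$ in $X$. Let $X'$ and $X''$ be obtained from $X$ by deleting $\partial X\times[0,1)$ and $\partial X\times[0,2)$, respectively. Extend $h_t$ constantly for $t\notin[0,1]$. By invariance of domain, $(x,t)\mapsto(h_t(x),t)$ is an open embedding of $\operatorname{int}X\times\mathbb R$ in $W\times\mathbb R$. By compactness, it follows that $h_s(X'')\subset h_t(X')$ whenever $|s-t|$ is small enough.

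For each $t$, sliding along the collar gives a homeomorphism of $W$, supported in $h_t(\operatorname{int}X)$, which carries $h_t(X'')$ onto $h_t(X')$. It fixes $\gamma$. So if $\gamma$ contracts in $W-h_t(X'')$, then it contracts in $W-h_t(X')$, and hence in $W-h_s(X'')$ whenever $|s-t|$ is small enough.

Passing from $t=1$ to $t=0$ in finitely many such steps, we find that $\gamma$ contracts in $W-X''$. Since $\partial X$ has a bicollar missing $\gamma$, the loop contracts in $W-X$. This proves the claim.

Thus, apart from triangulability, the sphere theorem is the only theorem of 3-manifold topology on which Theorem A depends.

## References

[BT] M. G. Brin and T. L. Thickstun, *Open, irreducible 3-manifolds which are end 1-movable*, Topology 26 (1987), 211–233.

[Ed] C. H. Edwards, *Open 3-manifolds which are simply connected at infinity*, Proc. Amer. Math. Soc. 14 (1963), 391–395.

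[EG] S. Eilenberg and T. Ganea, *On the Lusternik–Schnirelmann category of abstract groups*, Ann. of Math. 65 (1957), 517–518.

[EK] R. D. Edwards and R. C. Kirby, *Deformations of spaces of imbeddings*, Ann. of Math. 93 (1971), 63–88.

[Fo] R. H. Fox, *On the Lusternik–Schnirelmann category*, Ann. of Math. 42 (1941), 333–370.

[GG] R. Geoghegan and C. R. Guilbault, *Topological properties of spaces admitting free group actions*, J. Topology 5 (2012); arXiv:1005.2766.

[GGM] R. Geoghegan, C. Guilbault and M. Mihalik, *Topological properties of spaces admitting a coaxial homeomorphism*, arXiv:1611.01807.

[Ha] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

[He] J. Hempel, *3-Manifolds*, Ann. of Math. Studies 86, Princeton University Press, 1976.

[M88] R. Myers, *Contractible open 3-manifolds which are not covering spaces*, Topology 27 (1988), 27–35.

[M99] R. Myers, *Contractible open 3-manifolds with free covering translation groups*, Topology Appl. 96 (1999); arXiv:math/9612214.

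[M02] R. Myers, *End reductions and covering translations of contractible open 3-manifolds*, arXiv:math/0209397.

[M04] R. Myers, *The complex of end reductions of a contractible open 3-manifold: constructing 1-dimensional examples*, arXiv:math/0405380.

[TW] F. Tinsley and D. Wright, *Some contractible open manifolds and coverings of manifolds in dimension three*, Topology Appl. 77 (1997).

[Wa] C. T. C. Wall, *Open 3-manifolds which are 1-connected at infinity*, Quart. J. Math. Oxford (2) 16 (1965), 263–268.

[Wr] D. G. Wright, *Contractible open manifolds which are not covering spaces*, Topology 31 (1992), 281–291.
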